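# A short proof of the step multiplier theorem on quasi-Banach modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Toft's theorem on step multipliers and Fourier step multipliers on weighted quasi-Banach modulation spaces. It rests on one convolution identity for the short-time Fourier transform and needs no discretization. We also show that two endpoint cases of the original statement are false. Every other case is proved, in all dimensions and for all moderate weights.

## 1. The theorem

Put $\hat f(\xi)=\int f(t)e^{-2\pi i t\cdot\xi}\,dt$, and let $V_\phi f(x,\cdot)$ be the Fourier transform of $f\,\overline{\phi(\cdot-x)}$. A positive measurable function $w$ on $\mathbb R^d$ is a *moderate weight* if $w(x+y)\le Cw(x)e^{c|y|}$ for some $C,c$. For $0<p,q\le\infty$, the modulation spaces have the quasi-norms

$$
\|f\|_{M^{p,q}_w}=\|w(x)V_\phi f(x,\xi)\|_{L^q_\xi L^p_x},\qquad
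\|f\|_{W^{p,q}_w}=\|w(x)V_\phi f(x,\xi)\|_{L^p_xL^q_\xi}.
$$

The norm written on the right is taken first.

For $b\in(0,\infty)^d$, a *step function* is a function

$$
m=\sum_{j\in b_1\mathbb Z\times\dots\times b_d\mathbb Z}a_j\mathbf 1_{j+Q_b},\qquad Q_b=\prod_i[0,b_i),\qquad a\in\ell^\infty .
$$

Throughout, $r=\min(1,p)$. Toft's condition on the exponents is

$$
r<q_1,q_2<\infty,\qquad \frac1{q_1}-\frac1{q_2}\ge\frac1r-1. \tag{1}
$$

**Theorem 1.** *Let $0<p\le\infty$ and let $w$ be moderate. Multiplication by $m$ is bounded, with norm at most $C\|a\|_\infty$,*

**(a)** *on $W^{p,q}_w$ for $1<q<\infty$;*

**(b)** *from $M^{p,q_1}_w$ to $M^{p,q_2}_w$ whenever (1) holds, except when $q_1=q_2$ and $p\in\{1,\infty\}$.*

*For the same exponents, with the weight $w(\xi)$ in place of $w(x)$, the Fourier multiplier $m(D)$ is bounded on $M^{q,p}$ and from $W^{q_1,p}$ to $W^{q_2,p}$.*

This is the main theorem of [T1], namely Theorems 2.1 and 2.3. (We refer to the arXiv version, counting its introduction as Section 0.) It is stated there without the exception in (b). The exception is necessary.

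**Proposition 2.** *Let $0<q_1,q_2<\infty$. For a suitable step function $m$ with values in $\{0,1\}$, the inequality*

$$\|mf\|_{M^{p,q_2}_w}\le C\|f\|_{M^{p,q_1}_w},\qquad f\in C_c^\infty,$$

*fails if $q_1=q_2$ and $p\in\{1,\infty\}$. It also fails if $1/q_1-1/q_2<1/r-1$.*

Thus Theorem 1 contains every true case of the original statement.

### Previous results

Okoudjou's thesis treated the Hilbert transform on modulation spaces (see [T1]). Bényi, Grafakos, Gröchenig and Okoudjou [BGGO] proved the Fourier form of (a) for $p\ge1$ and $w=1$, using Gabor frames. The simplest known proof of that case localizes the multiplier and applies M. Riesz's theorem; see Feichtinger and Narimani [FN], and also [BGOR, MS]. Ruzhansky, Sugimoto, Toft and Tomita [RSTT, §4] treat half-lines and step functions on both scales of spaces, in the unweighted Banach setting. According to [T1], some quasi-Banach cases are due to Zandler-Andersson.

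For the full statement, the only argument I know is Toft's. It constructs dual Gabor windows of Gevrey class, estimates the Gabor matrix of the operator, and applies a discrete fractional integration lemma. The case $p=\infty$ is obtained by duality.

That argument has a gap in (a), and in (b) when $q_1=q_2$. In these cases it needs convolution with $\prod_i(1+|n_i|)^{-1}$ to be bounded on $\ell^q(\mathbb Z^d)$. This is false, because the kernel is positive and not summable.

### What is new

We deduce the whole theorem from the single identity (3) below.

- For (a), this is the localization idea of [FN, BGOR]. We apply it pointwise in $x$, so that $p$ and $w$ play no role.
- For (b), the obstacle is that Minkowski's integral inequality fails when $p<1$. We replace the Gabor discretization by a three-line inequality for band-limited functions (Lemma 3).

No frames, dual windows, Gevrey cutoffs, matrix estimates or duality arguments remain. The proof of Theorem 1 is Section 3. Section 4 proves Proposition 2, which to my knowledge is new. Section 5 shows that the same proof gives Toft's extension to "slope step" multipliers, without the product theorems of [T1, §3]. No result of [T1] is used.

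## 2. Standard facts

We use the basic properties of the spaces and two classical one-dimensional inequalities.

**(S) The spaces.** The spaces increase with $p$ and $q$, and every nonzero window $\phi\in C_c^\infty$ gives an equivalent quasi-norm. The largest space, $M^{\infty,\infty}_w$, consists of the distributions for which $wV_\phi f$ is bounded. See [GS] and [T2, §3], or [TPT] for a treatment without frames. The window class allowed in [T2] is $M^{1,1}$ with weight $e^{c|x|}(1+|x|+|\xi|)^N$, $N$ large, and this class contains $C_c^\infty$.

**(R) Riesz's inequality.** For $1<p,q<\infty$, the Hilbert transform is bounded on $L^q(\mathbb R)$ and on $L^q(\mathbb R;L^p)$. See [R], [BCP], or [HNVW, Ch. 5].

We have
$$\widehat{\mathbf 1_{[\alpha,\beta)}}(\xi)=\frac{e^{-2\pi i\alpha\xi}-e^{-2\pi i\beta\xi}}{2\pi i\xi},$$
so convolution with this function is a combination of two modulated Hilbert transforms. Now let $R\subset\mathbb R^d$ be a bounded axis-parallel box. Working one variable at a time, we see that convolution in $\xi$ with $\widehat{\mathbf 1_R}$ is bounded on $L^q_\xi$ and on $L^q_\xi L^p_x$, uniformly in $R$. The same formula gives
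$$|\widehat{\mathbf 1_R}(\xi)|\lesssim h(\xi):=\prod_i(1+|\xi_i|)^{-1}\qquad\text{for } R\subset[0,1)^d .$$

**(HL) The Hardy–Littlewood inequality.** If $1<\sigma<\tau<\infty$ and $\theta=1-1/\sigma+1/\tau$, then convolution with $|\xi|^{-\theta}$ maps $L^\sigma(\mathbb R)$ boundedly to $L^\tau(\mathbb R)$ [H, Theorem 4.5.3].

Applying this in each variable, with Minkowski's inequality, gives the same bound for the kernel $\prod_i|\xi_i|^{-\theta}$ on $\mathbb R^d$.

### The meaning of $mf$

Let $f$ lie in $M^{p,q}_w$ or $W^{p,q}_w$ with $q<\infty$, and put $s=\max(q,2)$. Both spaces lie in $W^{\infty,s}_w$, so $\|V_\phi f(x,\cdot)\|_s\lesssim 1/w(x)$. By continuity and Fatou's lemma this holds for every $x$. Since the window is arbitrary, $\widehat{\chi f}\in L^s$ for every $\chi\in C_c^\infty$.

Define $mf=\lim_{\delta\to0}(m*\rho_\delta)f$, where $\rho_\delta$ is a standard mollifier. To see that the limit exists, let $m_0$ be a finite part of the sum defining $m$ that equals $m$ near $\operatorname{supp}\chi$. For small $\delta$, the Fourier transform of $\chi\,(m*\rho_\delta)f$ is $(\hat m_0\hat\rho_\delta)*\widehat{\chi f}$. Since $\hat m_0\in L^{s'}$, this converges uniformly. Hence $mf$ exists as a distribution, and

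$$
\widehat{\chi\, mf}=\hat m_0*\widehat{\chi f}. \tag{2}
$$

For locally integrable $f$ this is the pointwise product. By (2) and Hölder's inequality, $mf\in M^{\infty,\infty}_w$.

## 3. Proof of Theorem 1

The following lemma is a pointwise form of the convolution inequality for band-limited functions, which goes back to Nikol'skii and Peetre; compare [Tr, §§1.3–1.5].

**Lemma 3.** *Let $K\in L^{s'}$ and $u\in L^s$ be Fourier transforms of distributions, each supported in an axis-parallel cube of side $2$. Then, for $0<r\le1$,*
$$|K*u|^r\le 4^d\,|K|^r*|u|^r .$$

*Proof.* Fix $\xi$ and put $g(\eta)=K(\xi-\eta)u(\eta)$. Then $g\in L^1$, and $\hat g$ is supported in a cube of side $4$. Hence $\|g\|_\infty\le4^d\|\hat g\|_\infty\le4^d\|g\|_1$, and
$$\|g\|_1\le\|g\|_\infty^{1-r}\int|g|^r\le4^d\|g\|_1^{1-r}\int|g|^r .$$
Therefore $|K*u(\xi)|^r\le\|g\|_1^r\le4^d\int|g|^r$. ∎

The assertions about $m(D)$ follow from (a) and (b), because $|V_\phi f(x,\xi)|=|V_{\hat\phi}\hat f(\xi,-x)|$. After rescaling, we may assume that $Q_b=Q=[0,1)^d$ and $\|a\|_\infty\le1$.

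**Step 1: the identity.** Fix a real nonzero window $\phi\in C_c^\infty((0,1)^d)$, and write
$$F=V_\phi f,\qquad G=V_\phi(mf),\qquad k=\widehat{\mathbf 1_Q},\qquad e_j(\xi)=e^{2\pi ij\cdot\xi}.$$
The function $\phi(\cdot-x)$ is supported in $\lfloor x\rfloor+(0,2)^d$, where the integer part is taken coordinatewise. So (2) gives

$$
G(x,\cdot)=K_x*F(x,\cdot),\qquad K_x=\sum_{j\in\lfloor x\rfloor+\{0,1\}^d}a_j\,\overline{e_j}\,k. \tag{3}
$$

**Step 2: part (a), and part (b) for $q_1=q_2$.** By (3), $G(x,\cdot)$ is the sum of the $2^d$ terms
$$a_j\,\overline{e_j}\cdot\big(k*(e_jF(x,\cdot))\big),\qquad j=\lfloor x\rfloor+\varepsilon,\quad\varepsilon\in\{0,1\}^d .$$
The factors $a_j$ and $e_j(\xi)$, viewed as functions of $(x,\xi)$, have modulus at most $1$. The weight $w(x)$ commutes with convolution in $\xi$.

The scalar case of (R) therefore gives $\|G(x,\cdot)\|_q\lesssim\|F(x,\cdot)\|_q$, uniformly in $x$. Multiplying by $w(x)$ and taking the $L^p_x$ quasi-norm proves (a).

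If $q_1=q_2=q$ in (b), the hypotheses force $1<p,q<\infty$. The $L^p$-valued case of (R) then gives $\|wG\|_{L^q_\xi L^p_x}\lesssim\|wF\|_{L^q_\xi L^p_x}$, as required.

**Step 3: part (b) for $q_1<q_2$.** Since $|K_x|\lesssim h$, identity (3) and Lemma 3 give
$$|G(x,\cdot)|^r\lesssim h^r*|F(x,\cdot)|^r .$$
Multiply by $w(x)^r$ and take the norm in $L^{p/r}_x$. Minkowski's inequality applies because $p/r\ge1$, and it yields
$$\|wG(\cdot,\xi)\|_p^r\lesssim (h^r*\Phi^r)(\xi),\qquad \Phi(\xi)=\|wF(\cdot,\xi)\|_p .$$
Put $\sigma=q_1/r$ and $\tau=q_2/r$. By (1), we have $1<\sigma<\tau<\infty$ and
$$\theta=1-r\Big(\frac1{q_1}-\frac1{q_2}\Big)\le r .$$
Thus $h^r\le h^\theta\le\prod_i|\xi_i|^{-\theta}$, and (HL) gives
$$\|mf\|_{M^{p,q_2}_w}^r\lesssim\|h^r*\Phi^r\|_\tau\lesssim\|\Phi^r\|_\sigma=\|f\|_{M^{p,q_1}_w}^r .$$
Since (1) implies $q_1\le q_2$, all cases are covered. ∎

## 4. Proof of Proposition 2

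First take $d=1$, $b=1$ and $w=1$. Write $V=V_\phi$, with $\phi$ as in Step 1, and let
$$m=\sum_{j\in\mathbb Z}\mathbf 1_{[4j,4j+1)}.$$
For bounded $u$ supported in $(-1,1)$, put
$$u_+=u\mathbf 1_{[0,\infty)},\qquad T_Nu(t)=\sum_{j=1}^Ne^{2\pi ijt}u(t-4j).$$
Then $m\,T_Nu=T_Nu_+$. The function $Vu(x,\cdot)$ vanishes unless $-2<x<1$, so the terms of $VT_Nu$ have disjoint supports in $x$. Hence

$$
\|VT_Nu(\cdot,\xi)\|_p=\Big\|\big(\|Vu(\cdot,\xi-j)\|_p\big)_{j=1}^N\Big\|_{\ell^p}. \tag{4}
$$

Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$. Integration by parts gives, uniformly in $x$ and for every $L$,

$$
V\psi(x,\xi)=O\big((1+|\xi|)^{-L}\big),\qquad
V\psi_+(x,\xi)=\frac{\phi(-x)}{2\pi i\xi}+O(\xi^{-2}). \tag{5}
$$

**The case $p<\infty$.** Let $f=T_N\psi$. By (4) and (5),
$$\|Vf(\cdot,\xi)\|_p\lesssim(1+\operatorname{dist}(\xi,[0,N]))^{-L}$$
for every $L$. So $\|f\|_{M^{p,q_1}}\lesssim N^{1/q_1}$.

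By (5) there is an $n_0\ge1$ such that $\|V\psi_+(\cdot,\xi)\|_p\gtrsim1/\xi$ for $\xi\ge n_0$. Using (4) for $N/2\le\xi\le N$, we obtain
$$\|mf\|_{M^{p,q_2}}\gtrsim N^{1/q_2}\Big(\sum_{n_0\le n\le N/2-1}n^{-p}\Big)^{1/p}.$$
For large $N$, the last factor is comparable to $\log N$ if $p=1$, and to $N^{1/r-1}$ otherwise. Letting $N\to\infty$ proves both claims for $p<\infty$.

**The case $p=\infty$.** Let $u(t)=\psi(t)\sum_{n=1}^Ne^{-2\pi int}$ and $f=T_Nu$. Since $Vu(x,\xi)=\sum_{n=1}^NV\psi(x,\xi+n)$, (4) and (5) give
$$\|Vf(\cdot,\xi)\|_\infty\lesssim(1+\operatorname{dist}(\xi,[-N,N]))^{-L}$$
for every $L$. So $\|f\|_{M^{\infty,q_1}}\lesssim N^{1/q_1}$.

For $0\le\xi\le1$, however,
$$Vu_+(x,\xi)=\sum_{n=1}^NV\psi_+(x,\xi+n)=\frac{\phi(-x)}{2\pi i}\log N+O(1).$$
By (4), $\|V(mf)(\cdot,\xi)\|_\infty\gtrsim\log N$ for $1\le\xi\le N+1$ and large $N$. Hence $\|mf\|_{M^{\infty,q_2}}\gtrsim N^{1/q_2}\log N$, which proves both claims for $p=\infty$.

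For $d>1$, let $m$ depend only on $t_1$, tensor $f$ with a fixed test function, and use a product window. For general $w$, divide the $j$-th term of $T_Nu$ by $w(4j,0,\dots,0)$. Since $w$ is moderate, the weighted form of (4) then holds up to constants. General $b$ follows by rescaling. ∎

## 5. Slope step multipliers

Now let $m=\sum_{j\in\mathbb Z^d}a_j(t)\mathbf 1_{j+Q}(t)$ with smooth functions $a_j$. General $b$ again reduces to this case by rescaling. Put
$$A_j=\max_{\alpha\in\{0,1\}^d}\ \sup_{j+Q}|\partial^\alpha a_j| .$$

**Theorem 4.** *Let $w_0,w_1,w_2$ be moderate, with $w_2\lesssim w_0w_1$. Let $p_0,p_1,p_2\in(0,\infty]$ satisfy $1/p_2\le1/p_0+1/p_1$, and suppose that $(w_0(j)A_j)_j\in\ell^{p_0}$. Then multiplication by $m$ is bounded*

**(a)** *from $W^{p_1,q}_{w_1}$ to $W^{p_2,q}_{w_2}$ for $1<q<\infty$;*

**(b)** *from $M^{p_1,q_1}_{w_1}$ to $M^{p_2,q_2}_{w_2}$ whenever (1) holds with $p=p_2$, except when*
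$$q_1=q_2,\qquad p_0=\infty,\qquad\text{and}\qquad (p_2=1\ \text{ or }\ p_1=\infty).$$

Each of the three alternative hypotheses of [T1, Theorem 4.4] implies ours, because
$$A_j\lesssim\sum_{\beta\in\{0,1,2\}^d}\|\partial^\beta a_j\|_{L^1(j+Q)}.$$
In the excepted cases, the examples of Section 4 show that the conclusion fails already for trivial weights. The version for $m(D)$ follows by Fourier transformation, as before.

*Proof.* Write $\alpha y=(\alpha_iy_i)_i$ and $R(z)=\prod_i[z_i,1)$. The fundamental theorem of calculus in each variable gives
$$a_j\mathbf 1_{j+Q}=\sum_{\alpha\in\{0,1\}^d}\int_Q\partial^\alpha a_j(j+\alpha y)\,\mathbf 1_{j+R(\alpha y)}\,dy .$$
So $mf$ is defined as before, and $G(x,\cdot)=K_x*F(x,\cdot)$. Now $K_x$ is a sum over $\alpha$ of averages over $y$ of kernels of the form (3). In these kernels $Q$ is replaced by $R(\alpha y)$, and the coefficients are bounded by
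$$A(x)=\max\{A_j: j\in\lfloor x\rfloor+\{0,1\}^d\}.$$
In particular, $|K_x|\lesssim A(x)h$.

Step 3 therefore applies with the extra factor $A(x)$. So does Step 2, after Minkowski's inequality in $y$ in the Banach space $L^q_\xi$ or $L^q_\xi L^p_x$. Neither step uses any property of the weight. Thus, for the exponents of Theorem 1 and every measurable $v(x)\ge0$,

$$
\|vG\|_{L^p_xL^q_\xi}\lesssim\|vAF\|_{L^p_xL^q_\xi},\qquad
\|vG\|_{L^{q_2}_\xi L^p_x}\lesssim\|vAF\|_{L^{q_1}_\xi L^p_x}. \tag{6}
$$

We may multiply $1/p_0$ and $1/p_1$ by a common factor in $[0,1]$, since this only weakens the hypothesis and enlarges the domain. So assume $1/p_2=1/p_0+1/p_1$. The function $B=w_0A$ lies in $L^{p_0}$, and $w_2A\lesssim Bw_1$. Apply (6) with $v=w_2$ and $p=p_2$, and then Hölder's inequality in $x$. This proves everything except (b) with $q_1=q_2=q$ and $p_2\in\{1,\infty\}$.

If $p_2=\infty$ and the case is not excepted, the original exponents satisfy $1/p_0+1/p_1>0$. We may then replace $p_2$ by a large finite exponent and use (S).

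If $p_2=1$ and the case is not excepted, we may assume $1=1/p_0+1/p_1$ with $p_0<\infty$. Define $p\in(1,2]$ by
$$\frac1p=1-\frac1{2p_0}=\frac1{2p_0}+\frac1{p_1},$$
and let $v=w_2B^{-1/2}\mathbf 1_{B>0}$. Since $G=0$ where $B=0$, Hölder's inequality and (6) give
$$
\|w_2G\|_{L^q_\xi L^1_x}
\le\|B\|_{p_0}^{1/2}\|vG\|_{L^q_\xi L^p_x}
\lesssim\|B\|_{p_0}^{1/2}\|B^{1/2}w_1F\|_{L^q_\xi L^p_x}
\le\|B\|_{p_0}\|w_1F\|_{L^q_\xi L^{p_1}_x}.
$$
This completes the proof. ∎
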